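\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathfrak{rr}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sz}{\mathfrak{sz}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\vv}{\mathfrak v}
\newcommand{\lo}{\mathfrak l}
\newcommand{\mm}{\mathfrak m}
\newcommand{\re}{\mathfrak r}
\newcommand{\rpm}{\mathfrak r_{\pm}}
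\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\cofM}{\operatorname{cof}(\mathcal M)}
\newcommand{\nonN}{\operatorname{non}(\mathcal N)}
\newcommand{\cofN}{\operatorname{cof}(\mathcal N)}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\rest}{\mathord{\upharpoonright}}

\title{Rearrangement Numbers Without Oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodrigues proved that the rearrangement number equals $\nonM$. We study the three
rearrangement numbers that his theorem leaves undetermined, $\rr_f$, $\rr_i$ and
$\rr_{fi}$, for which the rearranged series must have a new limit. We identify each
of them, up to the prediction number $\vv$, with a characteristic of linear
summation methods. It follows that $\rr_i\leq\max\{\dd,\vv,\re\}$, and that
$\rr_{fi}=\rr_i\leq\rr_f$ whenever $\vv\leq\rr_{fi}$. For shuffles, the
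permutations used in Riemann's theorem, we determine all seven rearrangement
numbers in ZFC. We also find the exact position of $\rr_f$, $\rr_i$ and $\rr_{fi}$
relative to each cardinal of Cichoń's diagram, and show that the inequality
$\rr_i\leq\max\{\dd,\sz_i\}$ of Brendle, Brian, and Hamkins can be strict.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

By Riemann's theorem, permuting the terms of a conditionally convergent series can
produce a different finite sum, an infinite sum, or oscillation. Blass, Brendle,
Brian, Hamkins, Hardy, and Larson \cite{BBBHHL} asked how many permutations are
needed to achieve one of these effects for every such series. There are seven
resulting cardinals, according to which effects are accepted. The four that accept
oscillation coincide, and Rodrigues \cite{Rodrigues} recently showed that their
common value $\rr$ is $\nonM$.

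The other three are $\rr_f$ (a different finite sum), $\rr_i$ (an infinite sum) and
$\rr_{fi}$ (either). From \cite{BBBHHL} and \cite{Rodrigues} one has
\[
 \cofM\leq\rr_{fi}\leq\min\{\rr_f,\rr_i\},
\]
and forcing constructions in \cite{BBBHHL} make these cardinals smaller than
$\cc$. However, the only nontrivial upper bound in \cite{BBBHHL} concerns $\rr$.
Brendle, Brian, and Hamkins \cite{BBH} proved $\rr_i\leq\max\{\dd,\sz_i\}$, where
$\sz_i$ is the analogue of $\rr_i$ for subseries. They left open whether this
inequality can be strict. The following questions remain from this work.

\begin{question}\label{q:intro}
Are $\rr_f$, $\rr_i$ and $\rr_{fi}$ given by, or bounded above by, classical
cardinal characteristics? How are they related to one another and to $\sz_i$? What
are their values if only shuffles are allowed?
\end{question}

Here a \emph{shuffle} is a permutation that interleaves two complementary
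subseries and keeps the order within each, as in Riemann's proof. We mark the
corresponding cardinals with the superscript $\sh$.

Our answers involve the reaping number $\re$ and the cardinal
\[
 \lo=\max\{\dd,\vv\}\leq\cofN,
\]
where $\vv$ is the prediction number. They also involve a variant $\rpm\geq\re$ of
the reaping number: the least size of a family of sets such that, for any disjoint
$P,N\subseteq\omega$ with infinite union, some member has infinite intersection
with exactly one of $P$ and $N$. Finally, $\mm_f$, $\mm_i$ and $\mm_{fi}$ count the
block summation methods needed to give every sequence with terms of absolute value
at least $1$ a nonzero limit of the indicated kind. Precise definitions are in
Section~\ref{sec:preliminaries}.

\begin{theorem}[Main Theorem]\label{thm:main}
The following hold in ZFC.
\begin{enumerate}
\item $\max\{\vv,\rr_x\}=\max\{\lo,\mm_x\}$ for $x\in\{f,i,fi\}$. Moreover,
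\[
 \max\{\vv,\rr_{fi}\}=\max\{\vv,\rr_i\}\leq\max\{\lo,\re\}.
\]
\item $\rpm\leq\sz_i$ and $\max\{\dd,\sz_i\}=\max\{\lo,\rpm\}$.
\item The seven rearrangement numbers for shuffles are
\[
 \rr^\sh=\rr^\sh_o=\rr^\sh_{fo}=\rr^\sh_{io}=\nonM,\qquad
 \rr^\sh_{fi}=\rr^\sh_i=\max\{\lo,\rpm\},\qquad
 \rr^\sh_f=\cc.
\]
\end{enumerate}
\end{theorem}

In particular $\rr_i\leq\max\{\cofN,\re\}$. Figure~\ref{fig:bounds} displays the
inequalities. The next theorem shows that no formula like $\rr=\nonM$ exists for
the three remaining numbers within Cichoń's diagram, and that $\rpm$ cannot be
replaced by $\re$ in Theorem~\ref{thm:main}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[c/.style={font=\small,inner sep=3pt},
 old/.style={->,thin},new/.style={->,thick,densely dashed}]
 \node[c] (cofM) at (0,0) {$\cofM$};
 \node[c] (fi) at (1.9,0) {$\rr_{fi}$};
 \node[c] (i) at (3.5,0) {$\rr_i$};
 \node[c] (lr) at (5.6,0) {$\max\{\lo,\re\}$};
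 \node[c] (sh) at (10,0) {$\max\{\lo,\rpm\}=\max\{\dd,\sz_i\}=\rr_i^\sh$};
 \node[c] (f) at (3.5,1.3) {$\rr_f$};
 \node[c] (c) at (10,1.3) {$\cc=\rr_f^\sh$};
 \draw[old] (cofM)--(fi); \draw[old] (fi)--(i); \draw[old] (fi)--(f);
 \draw[new] (i)--(lr); \draw[new] (lr)--(sh);
 \draw[old] (f)--(c); \draw[old] (sh)--(c);
\end{tikzpicture}
\caption{ZFC inequalities. The dashed arrows and the equalities come from
Theorem~\ref{thm:main}.}
\label{fig:bounds}
\end{figure}

\begin{theorem}\label{thm:independence}
Each of the following is consistent with ZFC.
\begin{enumerate}
\item $\cofN<\rr_{fi}$.
\item $\rr_f=\rr_i=\aleph_1<\nonN$.
\item $\cofN=\re=\rr_f=\rr_i=\aleph_1<\rpm\leq\sz_i$.
\end{enumerate}
\end{theorem}

The lower bounds rest on a pigeonhole argument. We build continuum many series, at
successively larger scales. If fewer than $\cc$ sets send them all to infinity,
one set does so for two of them. That set must select enough terms to move the
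smaller series, and on those terms it cannot afford a single wrong sign for the
larger one. The upper bounds use localization to reduce the problem to finite
dimensions, where the Steinitz lemma applies.

Question~\ref{q:intro} is not answered completely: we do not know whether $\vv$
can be removed from the equality $\max\{\vv,\rr_{fi}\}=\max\{\vv,\rr_i\}$.

\section{Notation and previous results}\label{sec:preliminaries}

Let $\CC$ be the set of sequences $a\in\mathbb R^\omega$ whose series converges
conditionally. For a finite set $I$ we write $a(I)=\sum_{i\in I}a_i$, and for a
permutation $\pi$ of $\omega$ we write $S_j^\pi(a)=\sum_{i<j}a_{\pi(i)}$. A natural
number is the set of its predecessors. Standard facts on cardinal characteristics
and forcing can be found in \cite{BJ,Blass}.

\begin{definition}[\cite{BBBHHL,BBH}]
The outcome of $\pi$ on $a\in\CC$ has \emph{type $f$} if $S_j^\pi(a)$ has a finite
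limit other than $\sum_ia_i$, \emph{type $i$} if it tends to $+\infty$ or to
$-\infty$, and \emph{type $o$} if it has no limit in $[-\infty,+\infty]$. For a
string $x$ of these letters, $\rr_x$ is the least size of a family of permutations
that produces on each $a\in\CC$ an outcome of a type listed in $x$. We put
$\rr=\rr_{fio}$.

For infinite, coinfinite $A,B\subseteq\omega$, the \emph{shuffle} $s_{A,B}$ maps
$A$ onto $B$ and $\omega\setminus A$ onto $\omega\setminus B$, both increasingly.
Allowing only shuffles defines $\rr_x^\sh\geq\rr_x$. Riemann's proof gives
$\rr_x^\sh\leq\cc$.

The cardinal $\sz_i$ is the least size of a family $\mathcal A$ of subsets of
$\omega$ such that for each $a\in\CC$ some $A\in\mathcal A$ has
$\sum_{i\in A}a_i=\pm\infty$. It is uncountable.
\end{definition}

\begin{theorem}[{\cite[Theorem 12]{BBBHHL}, \cite{Rodrigues}}]\label{thm:known}
In ZFC, $\rr=\nonM$ and $\dd\leq\cofM\leq\rr_{fi}$.
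\end{theorem}

A \emph{predictor} is a sequence $(\pi_n)_{n\in D}$, where $D\subseteq\omega$ is
infinite and $\pi_n:\omega^n\to\omega$. It \emph{predicts} $x\in\omega^\omega$ if
$x(n)=\pi_n(x\rest n)$ for almost all $n\in D$. The \emph{prediction number} $\vv$
is the least size of a family of predictors that predicts every $x$.

A \emph{partial slalom} is a function $\varphi$ on an infinite set
$D\subseteq\omega\setminus\{0\}$ with $\varphi(n)\subseteq\omega$ and
$|\varphi(n)|\leq n$. It \emph{localizes} $x$ if $x(n)\in\varphi(n)$ for all
$n\in D$. The next lemma is the dual of a result of Brendle and Shelah
\cite[Section 2]{BS}; we include the short proof. With Bartoszyński's
characterization of $\cofN$ by total slaloms, it gives $\lo\leq\cofN$.

\begin{lemma}\label{lem:partial}
The least size of a family of partial slaloms that localizes every
$x\in\omega^\omega$ is $\lo=\max\{\dd,\vv\}$.
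\end{lemma}

\begin{proof}
Suppose that such a family is given. If $\varphi$ localizes an increasing $x$, then
$x(n)\leq\max\varphi(\min(D\setminus n))$ for all $n$. So the family has size at
least $\dd$. Next, fix consecutive intervals $I_n$ of length $n$ and localize
$n\mapsto x\rest I_n$. Among $n$ sequences on $I_n$, at most $n-1$ positions occur
as the first difference of a pair. At any other position, the preceding values
determine the next one. Thus each $\varphi$ yields a predictor, and the family has
size at least $\vv$.

Conversely, suppose $x(n)<g(n)$ for all $n$. Choose $0<m_0<m_1<\cdots$, depending
only on $g$, with $m_n\geq\prod_{j<n}g(m_j)$. If $(\pi_n)_{n\in D}$ predicts
$n\mapsto x(m_n)$, then
$\varphi(m_n)=\{\pi_n(s):s\in\prod_{j<n}g(m_j)\}$, for large $n\in D$, localizes
$x$.
\end{proof}

\begin{definition}
A \emph{pair} is a couple $(P,N)$ of disjoint subsets of $\omega$ with infinite
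union. A set $R$ \emph{distinguishes} it if exactly one of $R\cap P$ and $R\cap N$
is infinite. Let $\rpm$ be the least size of a family that distinguishes every
pair.
\end{definition}

Restricting to pairs with $N=\omega\setminus P$ gives the reaping number, so
$\re\leq\rpm\leq\cc$. Finite families of such choice problems were studied by Brian
and Larson \cite{BL}, also in connection with subseries.

\begin{definition}
A \emph{block method} consists of $w\in[-1,1]^\omega$ and a partition
$(K_l)_{l<\omega}$ of $\omega$ into consecutive nonempty finite intervals. Its
\emph{value} on $t\in\mathbb R^\omega$ is
\[
 \lim_{l\to\infty}\sum_{n\in K_l}w_nt_n\in[-\infty,+\infty],
\]
if the limit exists. Let $\mm_f$ be the least size of a family of block methods
such that every $t$ with $|t_n|\geq1$ for all $n$ has a finite nonzero value under
one of them. Define $\mm_i$ in the same way with infinite values, and $\mm_{fi}$
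with nonzero values.
\end{definition}

\begin{lemma}\label{lem:methods}
$\mm_i=\mm_{fi}\leq\min\{\mm_f,\re\}$.
\end{lemma}

\begin{proof}
Clearly $\mm_{fi}\leq\min\{\mm_i,\mm_f\}$. Merging the intervals of a method into
groups of $1,2,3,\dots$ turns each nonzero value into an infinite one, so
$\mm_i\leq\mm_{fi}$. If $t$ has constant sign on almost all of an infinite set $R$,
let $w$ be the indicator of $R$ and let $K_l$ contain $l+1$ points of $R$. The
value is infinite, so $\mm_i\leq\re$.
\end{proof}

We pass from sets to real weights as follows. Given a sequence $W$ of positive
integers, put $N_n=(n+1)W_n$ and partition $\omega$ into consecutive intervals
$Z_n$ of length $2N_n$. If $|t_n|\leq W_n$ for all $n$, let $\hat t$ take the
values $t_n/N_n$ and $-t_n/N_n$ alternately on $Z_n$. Then $\sum_i\hat t_i=0$, and
$\hat t\in\CC$ if $\sum_n|t_n|=\infty$. For $A\subseteq\omega$, let $N_nw_n^A$ be
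the number of even elements of $A\cap Z_n$ minus the number of odd ones. Then
$w^A\in[-1,1]^\omega$ does not depend on $t$, and
\begin{equation}\label{eq:weights}
 \hat t(A\cap Z_n)=w_n^At_n.
\end{equation}

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item For each sequence $W$ of positive integers there is
$\mathcal W\subseteq[-1,1]^\omega$ of size at most $\sz_i$ with the following
property. If $|t_n|\leq W_n$ for all $n$ and $\sum_n|t_n|=\infty$, then
$\sum_nw_nt_n=+\infty$ for some $w\in\mathcal W$.
\item $\mm_x\leq\rr_x$ for $x\in\{f,i,fi\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the sequences $\pm w^A$, where $A$ ranges over a witness for $\sz_i$.

For (2), fix $W$ and a permutation $\pi$. Each $w^{\pi[j]}$ has finite support, and
$w_n^{\pi[j]}=0$ once $Z_n\subseteq\pi[j]$. We can therefore choose
$j_0<j_1<\cdots$ and an interval partition $(K_l)$ such that $w^{\pi[j_l]}$ is
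supported in $K_l$. Let $w$ agree with $w^{\pi[j_l]}$ on $K_l$. By
\eqref{eq:weights},
\[
 \sum_{n\in K_l}w_nt_n=S^\pi_{j_l}(\hat t)
\]
for every $t$ bounded by $W$. Let $\pi$ range over a witness for $\rr_x$ and $W$
over an everywhere dominating family, and use $\dd\leq\rr_x$.
\end{proof}

Finally, we need the Steinitz lemma, whose relevance to rearrangement numbers was
recognized in \cite{BBBHHL}. In the form proved in \cite{GS}, it says that finitely
many vectors of norm at most $1$ and sum zero in an $n$-dimensional normed space
can be ordered so that all partial sums have norm at most $n$.

\begin{lemma}\label{lem:rounding}
Let $J$ be finite and let $\Phi\subseteq[-\varepsilon,\varepsilon]^J$ have at most
$n$ elements, where $n\geq1$. Every $A\subseteq J$ has an enumeration with the
following property. If $\tau\in[0,1]$, $\bigl|p-\tau|A|\bigr|\leq1$, and $A'$
consists of the first $p$ elements of $A$, then
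\[
 |c(A')-\tau c(A)|\leq3n\varepsilon\qquad(c\in\Phi).
\]
\end{lemma}

\begin{proof}
Assume $A\neq\varnothing$. Apply the Steinitz lemma, in the maximum norm, to the
vectors $(c_i-c(A)/|A|)_{c\in\Phi}$ for $i\in A$. This gives
$|c(A')-pc(A)/|A||\leq2n\varepsilon$. Replacing $p/|A|$ by $\tau$ costs at most
$\varepsilon$.
\end{proof}

When $\Phi$ is understood, we fix such an enumeration of each $A$, call it the
\emph{Steinitz order}, and write $A[\tau]$ for the set of its first
$\lfloor\tau|A|\rfloor$ elements.

\section{A counting estimate for one-sided bounds}\label{sec:finite}

An \emph{$L$-step function} is a function on $[0,1)$ that is constant on each
interval $[i/L,(i+1)/L)$. For measurable $w:[0,1)\to[-1,1]$, put
\[
 \|w\|_L=\sum_{i<L}\left|\int_{i/L}^{(i+1)/L}w\right|.
\]
If $\ell$ divides $L$, then $\|w\|_\ell\leq\|w\|_L$. If $f$ is an $L$-step
function, then $|\int_0^1wf|\leq\|w\|_L\sup|f|$.

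Like \cite[Lemma 3.1]{Rodrigues}, the next lemma uses orthogonal sign vectors and
Bessel's inequality. The estimate there says that few vectors have large partial
sums. Here we need to know that few vectors \emph{avoid} a large negative partial
sum, and for this we give the coordinates rapidly growing weights.

\begin{lemma}\label{lem:finite}
Let $m,\ell$ be positive integers and let $\delta,H>0$. There are a multiple $L$ of
$\ell$ and $L$-step functions $(f_k)_{k<m}$ with $|f_k|\geq1$ such that the
following holds. If $w:[0,1)\to[-1,1]$ is measurable and $\|w\|_L\geq\delta$, then
at most $2/\|w\|_L$ indices $k$ satisfy
\begin{equation}\label{eq:survive}
 \int_0^{i/L}wf_k\geq-H\qquad\text{for all }i\leq L.
\end{equation}
\end{lemma}

\begin{proof}
Put $L=\ell2^m$. Let $(x_i)_{i<L}$ list each element of $\{-1,1\}^m$ exactly $\ell$
times, and put $\sigma_k(i)=x_i(k)$. The vectors $\sigma_k\in\{-1,1\}^L$ are
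pairwise orthogonal. Choose numbers $B_i\geq1$ with
\[
 \frac{\delta B_i}2>LH+\sum_{j<i}B_j\qquad(i<L),
\]
and let $f_k$ equal $\sigma_k(i)B_i$ on $[i/L,(i+1)/L)$.

Given $w$, let $w_i$ be its mean on the $i$th interval, and put $\gamma=\|w\|_L$
and $E=\{i<L:|w_i|\geq\gamma/2\}$. Since
$\gamma=\frac1L\sum_i|w_i|\leq|E|/L+\gamma/2$, we have $|E|\geq\gamma L/2$. If
$i\in E$ and $\sigma_k(i)w_i<0$, then
\[
 \int_0^{(i+1)/L}wf_k\leq\frac1L\Bigl(\sum_{j<i}B_j-\frac{\delta B_i}2\Bigr)<-H.
\]
Let $u\in\mathbb R^L$ equal the sign of $w_i$ for $i\in E$ and zero elsewhere. We
have shown that \eqref{eq:survive} implies $\langle u,\sigma_k\rangle=|E|$. If this
holds for $b$ indices, Bessel's inequality gives
$b|E|^2/L\leq\langle u,u\rangle=|E|$. Hence $b\leq L/|E|\leq2/\gamma$.
\end{proof}

\section{Lower bounds from a chain of scales}\label{sec:lower}

Order $2^{<\omega}$ first by length and then lexicographically. This order $\prec$
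has type $\omega$; write $s^-$ for the predecessor of $s\neq\varnothing$. Let $Q$
be the countable set of eventually zero elements of $2^\omega$.

Suppose that each $r\in2^\omega$ is assigned one of fewer than $\cc$ objects. Then
some object is assigned to two sequences $r<r'$, in the lexicographic order. Let
$q\in Q$ agree with $r'$ up to and including the first difference of $r$ and $r'$,
and be zero afterwards. Then
\begin{equation}\label{eq:between}
 r\rest n\prec q\rest n\preceq r'\rest n\qquad\text{for all large }n.
\end{equation}
We have no control over $r$ and $r'$, but there are only countably many
possibilities for $q$. The first application does not yet need
Lemma~\ref{lem:finite}.

\begin{lemma}\label{lem:rpm}
$\rpm\leq\sz_i$.
\end{lemma}

\begin{proof}
We may assume $\sz_i<\cc$. Choose positive integers $W_s$ for $s\in2^{<\omega}$ so
that
\[
 W_s>|s|\,2^{|s|}\,W_{s^-}^2\qquad(s\neq\varnothing).
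\]
They increase along $\prec$. Let $\mathcal W$ be given by
Lemma~\ref{lem:weights}(1) for the bounds $\max_{s\in2^n}W_s$. For
$w\in\mathcal W$ and $q\in Q$, put
\[
 D=\bigl\{n\geq1:|w_n|\geq2^{-n}/W_{(q\rest n)^-}\bigr\},
\]
and split $D$ into $D^+$ and $D^-$ according to the sign of $w_n$. We show that the
sets $D^+$ and $D^-$ obtained in this way distinguish every pair $(P,N)$.

Let $z_n$ be $1$ on $P$, $-1$ on $N$ and $0$ elsewhere. For $r\in2^\omega$, put
$t_n^r=z_nW_{r\rest n}$. There are $w\in\mathcal W$, sequences $r<r'$, and
$q\in Q$ satisfying \eqref{eq:between} such that
\[
 \sum_nw_nt_n^r=\sum_nw_nt_n^{r'}=+\infty.
\]
Infinitely many $n$ satisfy $|w_nt_n^r|\geq2^{-n}$. For large $n$ we have
$W_{r\rest n}\leq W_{(q\rest n)^-}$, so $D\cap(P\cup N)$ is infinite.

Now let $n\in D\cap(P\cup N)$ be large and put $s=r'\rest n$. Then
\[
 |w_nt_n^{r'}|\geq\frac{2^{-n}W_s}{W_{s^-}}>nW_{s^-}\geq\sum_{j<n}|w_jt_j^{r'}|.
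\]
The partial sums of $\sum_jw_jt_j^{r'}$ are eventually positive, so $w_nz_n>0$.
Hence $D^+\cap N$ and $D^-\cap P$ are finite, while at least one of $D^+\cap P$ and
$D^-\cap N$ is infinite.
\end{proof}

\begin{lemma}\label{lem:localize}
$\lo\leq\max\{\dd,\sz_i\}$.
\end{lemma}

\begin{proof}
Again assume $\sz_i<\cc$. Fix $g:\omega\to\omega\setminus\{0\}$. By
Lemma~\ref{lem:partial}, it suffices to find at most $\sz_i$ partial slaloms that
localize every $x\in\prod_ig(i)$.

We define positive integers $L_s,W_s,p_s$ by recursion along $\prec$, starting with
$L_\varnothing=W_\varnothing=p_\varnothing=1$. For $s$ of length $n\geq1$, put
$\delta_s=2^{-n}/W_{s^-}$ and choose $p_s>p_{s^-}$ with
\begin{equation}\label{eq:ps}
 p_s\geq2^{n+1}/\delta_s.
\end{equation}
Apply Lemma~\ref{lem:finite} with $\ell=L_{s^-}$, $\delta=\delta_s$ and
$H=nW_{s^-}$, and with the index set $X_s=\prod_{i\leq p_s}g(i)$ in place of $m$.
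This gives $L_s$ and $L_s$-step functions $f_{s,k}$ for $k\in X_s$. Let
$W_s\geq W_{s^-}$ bound their absolute values. Note that $\delta_s$ is
nonincreasing along $\prec$, and that $L_s$ divides $L_{s'}$ when $s\preceq s'$.

For each $n\geq1$, cut $[n,n+1)$ into $\max_{s\in2^n}L_s$ equal intervals, and list
all these intervals from left to right as $(I_j)_{j<\omega}$. For
$x\in\prod_ig(i)$ and $r\in2^\omega$, define $F^{x,r}$ on $[1,\infty)$ by
\[
 F^{x,r}(n+\tau)=f_{s,\,x\rest(p_s+1)}(\tau),
 \qquad\text{where }s=r\rest n\text{ and }0\leq\tau<1.
\]
The numbers $t_j=\int_{I_j}F^{x,r}$ have bounds that do not depend on $x$ or $r$,
and $\sum_j|t_j|=\infty$. Let $\mathcal W$ be given by Lemma~\ref{lem:weights}(1)
for these bounds. We regard $w\in\mathcal W$ as the function equal to $w_j$ on
$I_j$, and write $w^n(\tau)=w(n+\tau)$. Thus for all $x$ and $r$ some
$w\in\mathcal W$ satisfies
\begin{equation}\label{eq:integral}
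 \int_1^TwF^{x,r}\longrightarrow+\infty
\end{equation}
as $T$ runs through the endpoints of the intervals $I_j$.

Fix $w\in\mathcal W$ and $q\in Q$, and put
\[
 D=\bigl\{n\geq1:\|w^n\|_{L_{(q\rest n)^-}}\geq\delta_{q\rest n}\bigr\}.
\]
For $n\in D$, call $(s,k)$ a \emph{survivor} if $s\in2^n$, $s\succeq q\rest n$,
$k\in X_s$, and
\[
 \int_0^{i/L_s}w^nf_{s,k}\geq-nW_{s^-}\qquad\text{for all }i\leq L_s.
\]
Define
\[
 \varphi(p_{q\rest n})=\{k(p_{q\rest n}):(s,k)\text{ is a survivor at }n\}
 \qquad(n\in D).
\]
For each relevant $s$ we have $\|w^n\|_{L_s}\geq\delta_{q\rest n}\geq\delta_s$. By
Lemma~\ref{lem:finite} and \eqref{eq:ps}, there are at most
$2^n\cdot2/\delta_{q\rest n}\leq p_{q\rest n}$ survivors. So $\varphi$ is a partial
slalom whenever $D$ is infinite.

\begin{claim}
Every $x\in\prod_ig(i)$ is localized by one of these partial slaloms, after
finitely many points are removed from its domain.
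\end{claim}

\begin{proof}[Proof of the claim]
Choose $w$, $r<r'$ and $q$ so that \eqref{eq:between} holds and
\eqref{eq:integral} holds for both $r$ and $r'$. For large $n$, the function
$\tau\mapsto F^{x,r}(n+\tau)$ is an $L_{(q\rest n)^-}$-step function bounded by
$W_{(q\rest n)^-}$. Therefore
\[
 \left|\int_n^{n+1}wF^{x,r}\right|
 \leq W_{(q\rest n)^-}\|w^n\|_{L_{(q\rest n)^-}}.
\]
The left side is at least $2^{-n}$ for infinitely many $n$, so $D$ is infinite.

Let $n\in D$ be large and put $s=r'\rest n$. On $[1,n)$ we have
$|F^{x,r'}|\leq W_{s^-}$, so $\int_1^nwF^{x,r'}\leq nW_{s^-}$. By
\eqref{eq:integral}, $\int_1^TwF^{x,r'}\geq0$ for each $T=n+i/L_s$ with
$i\leq L_s$. Subtracting, we see that $(s,x\rest(p_s+1))$ is a survivor. Hence
$x(p_{q\rest n})\in\varphi(p_{q\rest n})$.
\end{proof}

The number of partial slaloms used is at most $|\mathcal W|\cdot\aleph_0\leq\sz_i$.
\end{proof}

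\section{Upper bounds from localization}\label{sec:upper}

Adding an absolutely convergent series changes neither the type of an outcome nor
the divergence of a subseries to $\pm\infty$. So in this section it suffices to
treat series $b\in\CC$ with rational terms. Put
\[
 \varepsilon_n=\frac{4^{-n}}{3n}\quad(n\geq1),\qquad
 M_n=2^{n+1}\cdot4^{n^22^n}\quad(n\geq0).
\]

\begin{definition}
A \emph{frame} is a sequence $(J_n,\Phi_n)_{n\in D}$, where
$D\subseteq\omega\setminus\{0\}$ is infinite, the $J_n$ are finite intervals with
$\max J_n<\min J_{n'}$ for $n<n'$, and $\Phi_n\subseteq\mathbb Q^{J_n}$ has between
$1$ and $n$ elements. Each $c\in\Phi_n$ must satisfy
\[
 \sum_{i\in J_n}|c_i|\geq M_n\qquad\text{and}\qquad
 |c(I)|\leq\varepsilon_n\ \text{ for every interval }I\subseteq J_n.
\]
The frame \emph{captures} $b$ if $b\rest J_n\in\Phi_n$ for all $n\in D$.
\end{definition}

\begin{lemma}\label{lem:frames}
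There is a family of at most $\lo$ frames that captures every rational $b\in\CC$.
\end{lemma}

\begin{proof}
Given $b$, choose $f(m)>m$ so that $\sum_{m\leq i<f(m)}|b_i|\geq M_m$ and
$|b(I)|\leq\varepsilon_{m+1}$ for all finite intervals $I$ with $\min I\geq f(m)$.
Take $g\geq f$ from an everywhere dominating family of size $\dd$. Put $i_0=0$,
$i_{n+1}=g(i_n)$ and $J_n=[i_n,i_{n+1})$. Since $i_n\geq n$, the vector
$b\rest J_n$ satisfies both requirements on members of $\Phi_n$ for every $n\geq1$.
Now localize $n\mapsto b\rest J_n$ by Lemma~\ref{lem:partial}, and discard from the
partial slalom all entries that violate the requirements.
\end{proof}

Fix a frame. On $J_n$ we use Lemma~\ref{lem:rounding} with $\Phi_n$, so the
rounding error is at most $4^{-n}$. Partition $J_n$ into at most $2^n$
\emph{cells}, according to which $c\in\Phi_n$ satisfy $c_i\geq0$. Each $c\in\Phi_n$
is nonnegative or negative throughout each cell, so it has a cell $C$ with
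\begin{equation}\label{eq:large-cell}
 |c(C)|\geq2\cdot4^{n^22^n}.
\end{equation}

\begin{lemma}\label{lem:subseries-upper}
$\sz_i\leq\max\{\lo,\rpm\}$.
\end{lemma}

\begin{proof}
Fix a frame and $n\in D$. There are at most $n2^n$ numbers $|c(C)|$ with
$c\in\Phi_n$ and $C$ a cell. Hence for some integer $l$ with $0\leq l\leq n2^n$,
none of them lies in $(4^{-n}\theta,\theta]$, where $\theta=4^{nl}$. Replace each
cell $C$ by $C'=C[1/\theta]$. For every $c\in\Phi_n$,
\[
 \text{either}\quad|c(C')|\geq\tfrac34
 \quad\text{or}\quad|c(C')|\leq2\cdot4^{-n}.
\]
By \eqref{eq:large-cell}, each $c$ satisfies the first alternative for some cell.
List the nonempty sets $C'$, for all $n\in D$, as $(C_j)_{j<\omega}$. This list
depends only on the frame.

Suppose that the frame captures $b$. Then
\[
 P=\{j:b(C_j)\geq\tfrac34\}\quad\text{and}\quad N=\{j:b(C_j)\leq-\tfrac34\}
\]
form a pair. Since $b$ does not change sign on any $C_j$,
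\[
 \sum_{j\notin P\cup N}\ \sum_{i\in C_j}|b_i|\leq\sum_n2^n\cdot2\cdot4^{-n}<\infty.
\]
Let $R$ distinguish $(P,N)$ and put $A=\bigcup_{j\in R}C_j$. The terms of one sign
in $(b_i)_{i\in A}$ are summable, and those of the other sign are not. Thus
$\sum_{i\in A}b_i=\pm\infty$. We have used one set $A$ for each frame and each $R$.
\end{proof}

\begin{lemma}\label{lem:rr-upper}
$\rr_x\leq\max\{\lo,\mm_x\}$ for $x\in\{f,i,fi\}$.
\end{lemma}

\begin{proof}
Fix a frame. We first find, for each $n\in D$, a set $A_n\subseteq J_n$ with
\begin{equation}\label{eq:An}
 |c(A_n)|\geq1\qquad(c\in\Phi_n).
\end{equation}
Choose numbers $\lambda_C\in[0,1]$, one for each cell, uniformly and
independently. Fix $c$ and condition on all $\lambda_C$ except the one for a cell
satisfying \eqref{eq:large-cell}. We see that $|\sum_C\lambda_Cc(C)|<2$ has
probability at most $2\cdot4^{-n^22^n}<1/n$. So some choice makes this sum at least
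$2$ in absolute value for all $c\in\Phi_n$. The set $A_n=\bigcup_CC[\lambda_C]$
then satisfies \eqref{eq:An}, since the total rounding error is at most
$2^n4^{-n}$.

Enumerate $D$ as $n_0<n_1<\cdots$, and fix a block method $(w,(K_l)_l)$. For
$k<\omega$ and $n=n_k$, put
\[
 E_k=\begin{cases}
  A_n[w_k],&w_k\geq0,\\
  (J_n\setminus A_n)[-w_k],&w_k<0,
 \end{cases}
 \qquad E_k'=J_n\setminus E_k.
\]
Since $|c(J_n)|\leq\varepsilon_n\leq4^{-n}$, every $c\in\Phi_n$ satisfies
\begin{equation}\label{eq:Ek}
 |c(E_k)-w_kc(A_n)|\leq2\cdot4^{-n},\qquad
 |c(E'_k)+w_kc(A_n)|\leq3\cdot4^{-n}.
\end{equation}

Assign a \emph{time} to each natural number. For $k\in K_l$ and $p\geq1$, the $p$th
element of $E_k$ in its Steinitz order has time $l+p/|E_k|$, and the $p$th element
of $E'_k$ has time $l+1+p/|E'_k|$. A number $i\notin\bigcup_{n\in D}J_n$ has time
$i$. Only finitely many numbers have time below any given bound. Let $\pi$ be the
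permutation that lists $\omega$ by increasing time, with ties broken by size. It
depends only on the frame and the method.

\begin{claim}
Suppose that the frame captures $b$, and that the method has the value
$\gamma\in[-\infty,+\infty]$ on $t_k=b(A_{n_k})$. Then
$S_j^\pi(b)\to\sum_ib_i+\gamma$.
\end{claim}

\begin{proof}[Proof of the claim]
Write $b=b'+b''$, where $b'$ is the part of $b$ supported on $\bigcup_{n\in D}J_n$.
The series $b'$ converges, to $\sum_{n\in D}b(J_n)$, because
$\sum_n\varepsilon_n<\infty$. Hence $b''$ converges too. Since $\pi$ keeps the
support of $b''$ in order, it preserves the sum of $b''$.

Put $\gamma_l=\sum_{k\in K_l}w_kt_k$. Suppose that $\pi(j-1)$ has time $l+1+\tau$,
where $l<\omega$ and $0<\tau\leq1$. The set $\pi[j]$ contains $J_{n_k}$ for
$k<\min K_l$, contains $E_k$ for $k\in K_l$, and misses $E'_k$ for $k\in K_{l+1}$
and $J_{n_k}$ for $k>\max K_{l+1}$. It meets each remaining set $E$, namely $E'_k$
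for $k\in K_l$ and $E_k$ for $k\in K_{l+1}$, in an initial segment whose length is
within $1$ of $\tau|E|$. By Lemma~\ref{lem:rounding} and \eqref{eq:Ek},
\[
 S_j^\pi(b')=\sum_{k<\min K_l}b(J_{n_k})+(1-\tau)\gamma_l+\tau\gamma_{l+1}+e_j,
 \qquad |e_j|\leq6\sum_{k\geq\min K_l}4^{-n_k}.
\]
As $j\to\infty$ we have $l\to\infty$, and the claim follows.
\end{proof}

By \eqref{eq:An}, $|t_k|\geq1$ for all $k$. So we obtain a witness for $\rr_x$ by
letting the frame range over the family of Lemma~\ref{lem:frames} and the method
over a witness for $\mm_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
By Theorem~\ref{thm:known} and Lemma~\ref{lem:weights}(2),
$\max\{\dd,\mm_x\}\leq\rr_x$. With Lemma~\ref{lem:rr-upper}, this gives
$\max\{\vv,\rr_x\}=\max\{\lo,\mm_x\}$. The rest of (1) follows from
Lemma~\ref{lem:methods}. Part (2) combines Lemmas~\ref{lem:rpm},
\ref{lem:localize} and~\ref{lem:subseries-upper}.
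\end{proof}

\section{Shuffles}\label{sec:shuffles}

A shuffle with a nonoscillating outcome forces one of its two subseries to grow at
a rate that depends only on the shuffle.

\begin{lemma}\label{lem:shuffle}
For every shuffle $\pi$ there are $B\subseteq\omega$ and a nondecreasing unbounded
$h:\omega\to\omega$ with the following property. If $a\in\CC$ and
$S_j^\pi(a)\to\sum_ia_i+\gamma$, where $\gamma\in[-\infty,+\infty]$ is nonzero,
then
\[
 \frac{a(B\cap m)}{h(m)}\longrightarrow\gamma\qquad(m\to\infty).
\]
\end{lemma}

\begin{proof}
Let $\pi=s_{A,B}$. We follow $\pi$ by a lattice path $(m_t,n_t)_{t<\omega}$
starting at $(0,0)$. When $\pi$ lists an element $i\in B$, raise the first
coordinate to $i+1$ by unit steps. When it lists $i\notin B$, do the same with the
second coordinate. Both coordinates tend to infinity, and the sets
$(B\cap m_t)\cup(n_t\setminus B)$ run through the sets $\pi[j]$, each finitely
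often. Writing $F(m)=a(B\cap m)$, we have
\[
 a\bigl((B\cap m_t)\cup(n_t\setminus B)\bigr)=\sum_{i<n_t}a_i+F(m_t)-F(n_t).
\]
So the hypothesis on $a$ says that $F(m_t)-F(n_t)\to\gamma$.

If $m_t=n_t$ infinitely often, no series satisfies the hypothesis. Otherwise
$m_t-n_t$ eventually has constant sign. Interchanging the roles of $B$ and its
complement if necessary, assume that $m_t>n_t$ for $t\geq t_0$. For $m>m_{t_0}$,
let $\beta(m)=n_t$, where $t$ is least with $m_t=m$. Then $\beta(m)<m$, the
function $\beta$ is nondecreasing and unbounded, and $F(m)-F(\beta(m))\to\gamma$.

Put $h(m)=0$ for $m\leq m_{t_0}$ and $h(m)=h(\beta(m))+1$ otherwise. By induction
$h$ is nondecreasing, and it is unbounded because $\beta$ is. We have
\[
 F(m)=F(\beta^{h(m)}(m))+\sum_{k<h(m)}\bigl(F(\beta^k(m))-F(\beta^{k+1}(m))\bigr).
\]
The first term is bounded. The numbers $\beta^k(m)$ are distinct, so at most $M$ of
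them lie below any given $M$. Dividing by $h(m)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
\emph{Types $i$ and $fi$.} If a shuffle has an outcome of type $f$ or $i$ on $a$,
then the set $B$ of Lemma~\ref{lem:shuffle} satisfies $\sum_{i\in B}a_i=\pm\infty$.
Thus $\sz_i\leq\rr_{fi}^\sh$, and $\dd\leq\rr_{fi}^\sh$ by
Theorem~\ref{thm:known}.

The converse is the construction of \cite[Theorem 19(2)]{BBH}. Suppose that
$\sum_{i\in B}a_i=+\infty$; the other sign is symmetric. List the complement of $B$
as $i_0<i_1<\cdots$. Given an increasing $g$, form the shuffle that places $i_k$
immediately after the first $g(k)$ elements of $B$. Suppose $g$ is so large that,
for $j\geq g(k)$, the first $j$ terms indexed by $B$ sum to at least
$k+\sum_{l\leq k}|a_{i_l}|$. Then the rearranged series tends to $+\infty$. Hence
\[
 \max\{\dd,\sz_i\}\leq\rr^\sh_{fi}\leq\rr_i^\sh\leq\max\{\dd,\sz_i\},
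\]
and part (2) gives the stated value.

\emph{Type $f$.} For $0<r<1$, put $a_i^r=(-1)^i(i+1)^{-r}$. We show that no shuffle
has an outcome of type $f$ on two of these series. Suppose that one does on $a^r$
and $a^{r'}$, where $r<r'$, and let $B$ and $h$ be as in Lemma~\ref{lem:shuffle}.
For some constant $C$ we have $|a^r(B\cap m)|\leq C(1+h(m))$ for all $m$. Also
$a_i^{r'}=\lambda_ia_i^r$, where $\lambda_i=(i+1)^{r-r'}$ decreases to $0$. Since
$h$ is nondecreasing, Abel's inequality gives
\[
 |a^{r'}(B\cap m)-a^{r'}(B\cap n)|\leq2C\lambda_n(1+h(m))\qquad(n<m).
\]
Divide by $h(m)$, let $m\to\infty$, and then let $n\to\infty$. We obtain
$a^{r'}(B\cap m)/h(m)\to0$, contrary to Lemma~\ref{lem:shuffle}. Therefore
$\rr_f^\sh=\cc$.

\emph{Types that include $o$.} These four cardinals lie between $\rr=\nonM$ and
$\rr_o^\sh$, so it remains to prove $\rr_o^\sh\leq\nonM$. We use the category
argument of \cite[Theorem 8]{BBBHHL} in the Polish space of all $(A,B)$ with $A$
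and $B$ infinite and coinfinite. Fix $a\in\CC$ and $k<\omega$. The set of $(A,B)$
for which some partial sum along $s_{A,B}$ exceeds $k$ is open. It is also dense:
given $A\cap n$ and $B\cap n$, let $B\setminus n=\{i\geq n:a_i>0\}$ and let $A$
contain a sufficiently long interval starting at $n$. The same holds for partial
sums below $-k$. So $s_{A,B}$ makes $a$ oscillate for comeagerly many $(A,B)$, and
any nonmeager set yields a witness for $\rr_o^\sh$.
\end{proof}

\section{Independence results}\label{sec:independence}

We begin with the Silver model, the countable support iteration of Silver forcing
of length $\omega_2$ over a model of CH. The argument uses the familiar parity
symmetry of the Silver real.

\begin{proof}[Proof of Theorem~\ref{thm:independence}(1)]
In the Silver model $\cofN=\aleph_1$, by the Sacks property. Any $\aleph_1$
permutations belong to an intermediate model $V$, over which a Silver real
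$x\in2^\omega$ is then added. Put
\[
 a_{2n}=-a_{2n+1}=\frac{(-1)^{x(0)+\dots+x(n)}}{n+1}.
\]
Then $a\in\CC$ has sum $0$. If $\pi\in V$ had an outcome of type $f$ or $i$ on $a$,
some condition $p$ would force the sums $S_j^\pi(a)$ to be eventually positive, or
would force them to be eventually negative.

Flipping $x$ at one coordinate outside the domain of $p$ is an automorphism that
fixes $p$. It replaces $a$ by a series $a'$ such that $a+a'$ has finite support and
sum $0$. So $S_j^\pi(a')=-S_j^\pi(a)$ for large $j$, and $p$ forces both signs.
This contradiction gives $\rr_{fi}=\aleph_2$.
\end{proof}

For the other two models we need to add block methods.

\begin{lemma}\label{lem:centered}
There is a $\sigma$-centered forcing that adds countably many block methods such
that each ground model $t\notin\ell_1$ has a finite nonzero value under one of
them.
\end{lemma}

\begin{proof}
Let $\psi$ be a linear functional on $\mathbb R^\omega$ that vanishes on $\ell_1$;
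no continuity is assumed. A condition is a pair $(u,F)$. Here
$F\subseteq\mathbb R^\omega$ is finite, and $u=(y_0,\dots,y_{l-1})$, where
$y_j\in(\mathbb Q\cap[-1,1])^{K_j}$ and $K_0,\dots,K_{l-1}$ are consecutive
nonempty intervals starting at $0$. An extension enlarges $F$ and lengthens $u$,
subject to
\[
 |\langle y_j,t\rangle-\psi(t)|\leq2^{-j}
\]
for each new $y_j$ and each $t$ in the old set $F$. Conditions with the same $u$
form a centered set.

Every $u$ can be lengthened. To see this, fix $m$ and consider the convex set of
vectors $(\langle y,t\rangle)_{t\in F}$, where $y\in[-1,1]^\omega$ has finite
support in $[m,\infty)$. If $(\psi(t))_{t\in F}$ were outside its closure,
separation would give a linear combination $v$ of members of $F$ with
$\psi(v)>\sum_{n\geq m}|v_n|$. Then $v\in\ell_1$, so $\psi(v)=0$, which is
impossible. Thus the generic method has the value $\psi(t)$ on every ground model
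$t$.

The vector space $\mathbb R^\omega/\ell_1$ has dimension at most $\cc$, so it
embeds linearly in $\mathbb R^\omega$. Hence countably many functionals $\psi$ have
common kernel $\ell_1$. Take the finite support product of the corresponding
forcings.
\end{proof}

In a finite support iteration of $\sigma$-centered forcings of length $\omega_1$,
densely many conditions decide, at each coordinate of their support, to which
centered piece that coordinate belongs. So the iteration is ccc and has a dense
subset that is a union of $\aleph_1$ centered sets. The same is true with
``linked'' in place of ``centered''.

\begin{proof}[Proof of Theorem~\ref{thm:independence}(2)]
Start with a model of $\covM>\aleph_1$. Iterate with finite support for $\omega_1$
steps, using at each step Lemma~\ref{lem:centered} and the following
$\sigma$-centered forcing. A condition is a finite piece $\varphi$ of a partial
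slalom together with a finite set $F\subseteq\omega^\omega$. An extension may
enlarge $F$ and add new values $\varphi(n)$ beyond the old domain, which must
contain $x(n)$ for each $x$ in the old set $F$. In the final model
$\lo=\mm_f=\aleph_1$, so $\rr_f=\rr_i=\aleph_1$ by Lemmas~\ref{lem:methods}
and~\ref{lem:rr-upper}.

The argument that $\nonN>\aleph_1$ is standard. Give $X=\prod_n2^n$ the product of
the uniform measures, and let $\dot x_\xi$ for $\xi<\omega_1$ name points of $X$.
For each $\xi$ and each of the $\aleph_1$ centered sets $C$, there is
$x_{\xi,C}\in X$ such that no member of $C$ forces
$\dot x_\xi(n)\neq x_{\xi,C}(n)$ for any $n$. Since $\covM>\aleph_1$, some $y\in X$
agrees with every $x_{\xi,C}$ infinitely often. Then each $\dot x_\xi$ is forced to
agree with $y$ infinitely often, and the points that do so form a null set.
\end{proof}

An almost disjoint family $(X_\alpha)_{\alpha<\omega_1}$ of infinite subsets of
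$\omega$ is a \emph{strong $Q$-sequence} if for any sets
$Y_\alpha\subseteq X_\alpha$ there is $Y$ with $Y\cap X_\alpha=^*Y_\alpha$ for all
$\alpha$. Steprāns \cite{Steprans} proved that the existence of such a family is
consistent with $\mathrm{MA}_{\aleph_1}(\sigma\text{-centered})$. That axiom
implies $\mathfrak h>\aleph_1$: any $\aleph_1$ dense open subsets of
$([\omega]^\omega,\subseteq^*)$ have a common element. The proof below is an
uncountable form of Zykov's diagonal argument for triangle-free graphs.

\begin{lemma}\label{lem:preserve}
Assume that $\mathfrak h>\aleph_1$ and that there is a strong $Q$-sequence. If
$\mathbb P$ is ccc and has a dense subset that is a union of $\aleph_1$ linked
sets, then $\mathbb P$ forces $\rpm>\aleph_1$.
\end{lemma}

\begin{proof}
Suppose that $p_0$ forces the sets $\dot R_\xi$, $\xi<\omega_1$, to distinguish
every pair. For each ground model pair $(P,N)$, choose $\xi$ and a condition
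$p\leq p_0$ in one of the linked sets such that $p$ forces $\dot R_\xi$ to
distinguish the pair and decides which of $P$ and $N$ it meets infinitely. The
\emph{color} of $(P,N)$ consists of $\xi$, the linked set, and this decision. There
are at most $\aleph_1$ colors.

If $(P,N)$ and $(P',N')$ have the same color, we cannot have
\begin{equation}\label{eq:edge}
 P'\subseteq^*N\quad\text{and}\quad N'\subseteq^*P.
\end{equation}
Indeed, a common extension of the two conditions forces either that
$\dot R_\xi\cap P'$ is infinite and $\dot R_\xi\cap N$ is finite, or that
$\dot R_\xi\cap N'$ is infinite and $\dot R_\xi\cap P$ is finite.

Say that a color \emph{occurs in} $X$ if some pair of that color has
$P\cup N\subseteq^*X$. For a fixed color, consider the infinite sets $X$ such that
it either does not occur in $X$ or occurs in every infinite subset of $X$. These
sets form a dense open family. Choose $X$ in all these families, and list the
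colors that occur in $X$ as $(c_\alpha)_{\alpha<\omega_1}$, allowing repetitions.

Transfer the strong $Q$-sequence to $X$ by a bijection. For each $\alpha$, choose a
pair $(P_\alpha,N_\alpha)$ of color $c_\alpha$ with
$P_\alpha\cup N_\alpha\subseteq^*X_\alpha$. There is $Y\subseteq X$ with
$Y\cap X_\alpha=^*P_\alpha$ for all $\alpha$. The pair $(X\setminus Y,Y)$ has color
$c_\alpha$ for some $\alpha$. But $P_\alpha\subseteq^*Y$ and
$N_\alpha\subseteq^*X\setminus Y$, which is \eqref{eq:edge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}(3)]
Start with Steprāns's model and iterate with finite support for $\omega_1$ steps.
At each step use the forcing of Lemma~\ref{lem:centered}, amoeba forcing for
measure, and Mathias forcing relative to an ultrafilter. All three are
$\sigma$-linked. In the final model $\mm_f=\cofN=\re=\aleph_1$, so
$\rr_f=\rr_i=\aleph_1$ by Lemmas~\ref{lem:methods} and~\ref{lem:rr-upper}. By
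Lemmas~\ref{lem:preserve} and~\ref{lem:rpm}, $\aleph_1<\rpm\leq\sz_i$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We close with three consequences. The first shows that, within Cichoń's diagram,
Rodrigues's lower bound $\cofM$ is the best possible.

\begin{corollary}\label{cor:cichon}
Let $\kappa$ be $\rr_f$, $\rr_i$ or $\rr_{fi}$, and let $\lambda$ be one of the ten
characteristics in Cichoń's diagram. Then ZFC does not prove $\kappa\leq\lambda$.
It proves $\lambda\leq\kappa$ exactly when $\lambda$ is neither $\nonN$ nor
$\cofN$.
\end{corollary}

\begin{proof}
All ten are at most $\cofN$, and the eight other than $\nonN$ and $\cofN$ are at
most $\cofM$. Apply Theorem~\ref{thm:known} and
Theorem~\ref{thm:independence}(1) and (2).
\end{proof}

\begin{corollary}\label{cor:linear}
If $\vv\leq\rr_{fi}$, in particular if $\cofM=\cofN$, then the seven rearrangement
numbers form a chain:
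\[
 \nonM=\rr=\rr_o=\rr_{fo}=\rr_{io}\leq\rr_{fi}=\rr_i\leq\rr_f.
\]
If $\max\{\vv,\re\}\leq\cofM$, then $\rr_{fi}=\rr_i=\cofM$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main}(1) with Theorem~\ref{thm:known} and
\cite[Theorem 5]{BBBHHL}.
\end{proof}

Let $\sz$ and $\sz_o$ be the subseries numbers of \cite{BBH} for divergence and for
oscillation.

\begin{corollary}\label{cor:subseries}
In ZFC, $\sz_o\leq\nonM\leq\sz_i$ and $\re\leq\sz_i$. If $\dd\leq\re$, then
$\rr_i\leq\sz_i=\max\{\lo,\rpm\}$. It is consistent that
$\rr_i<\max\{\dd,\sz_i\}=\rr_i^\sh$.
\end{corollary}

\begin{proof}
We have $\bb\leq\re\leq\rpm\leq\sz_i$ and $\sz\leq\sz_i$. Also
$\sz_o\leq\nonM=\max\{\bb,\sz\}$ by \cite[Corollary 5.4]{Rodrigues}. The remaining
assertions follow from Theorem~\ref{thm:main} and
Theorem~\ref{thm:independence}(3).
\end{proof}

The last assertion settles the question of strictness left open in \cite{BBH}, and
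shows that shuffles can be less efficient than arbitrary permutations at producing
infinite sums. By Corollary~\ref{cor:linear}, any model of $\rr_{fi}<\rr_i$ must
satisfy $\cofM\leq\rr_{fi}<\vv\leq\cofN$. Whether such a model exists is not
decided here.

\end{document}
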